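\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand\Pr{{\mathbb P}}
\newcommand\E{{\mathbb E}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Sp{{\mathbb S}}
\newcommand\BB{{\mathcal B}}
\newcommand\KK{{\mathcal K}}
\newcommand\MM{{\mathcal M}}
\newcommand\UU{{\mathcal U}}
\newcommand\om{\omega}
\newcommand\La{\Lambda}
\newcommand\la{\lambda}
\newcommand\si{\sigma}
\newcommand\G{\Gamma}
\newcommand{\dist}{{\rm dist}}

\begin{document}
\title[No magnetization for generic random anisotropy]
{No spontaneous magnetization for generic random anisotropy models in dimension $d\le 4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

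\begin{abstract}
We consider classical $N$-component spins, $N\ge2$, subject to an isotropically distributed random anisotropy. The disorder is even in the spin, so the magnetization is not conjugate to it and is not covered by the Aizenman--Wehr theorem. We prove the Imry--Ma prediction that in $d\le4$ the spontaneous magnetization vanishes at every positive temperature, provided that either anisotropies of all even ranks are present or the exchange has a random tail. Each condition is met by arbitrarily small perturbations of the Harris--Plischke--Zuckermann model which keep all its symmetries. For the unperturbed model we exclude a ferromagnetic phase with one Gibbs state for each direction.
\end{abstract}

\maketitle

\section{Introduction}

In amorphous alloys of rare earths the surroundings of each magnetic ion single out an easy axis, whose direction changes at random from site to site. The standard description of such materials is due to Harris, Plischke and Zuckermann, \cite{HPZ}. The spins $\si_x$, $x\in\Z^d$, are unit vectors in $\R^N$ with formal energy
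\begin{equation}\label{hpz}
-\sum_{x\sim y}\si_x\cdot\si_y-D\sum_x(\xi_x\cdot\si_x)^2,
\end{equation}
where $D>0$ and the axes $\xi_x$ are independent and uniform on the sphere. More generally, a {\em random anisotropy model} is obtained by replacing the last term by $-\sum_xV_x(\si_x)$, where the $V_x$ are independent random {\em even} functions with a rotation invariant law. Anisotropies of every even rank are generated from \eqref{hpz} under renormalization, and it is the model containing all of them which is studied in \cite{Fi}, \cite{Fe}.

Without anisotropy and in $d\ge3$ the system is magnetized at low temperature, \cite{FSS}. Does this order survive? Turning the magnetization in a region of size $L$ costs an exchange energy of order $L^{d-2}$ and can gain an anisotropy energy of order $L^{d/2}$. Following Imry and Ma, \cite{IM}, one therefore expects no ferromagnetism in $d\le4$, see \cite{PPR}. This prediction is widely accepted and is supported by replica and renormalization group computations; we refer to \cite{DFH} for a survey. Simulations have been read both in its favour, \cite{RDH}, and, for $N=2$ and $d=3$, against it, \cite{F1}, \cite{F2}.

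For random {\em fields} the prediction was proved by Aizenman and Wehr, \cite{AW}. Their theorem was extended to quantum systems by Aizenman, Greenblatt and Lebowitz, \cite{AGL}, and made quantitative by Dario, Harel and Peled, \cite{DHP}. These results concern the observable conjugate to the disorder, a limitation discussed in \cite{GAL}. For \eqref{hpz} this observable is $\si_x\otimes\si_x$, and its average can be isotropic in a magnetized configuration: take $\si_x=\pm\xi_x$, with the signs chosen so that all spins lie in one hemisphere. To our knowledge the vanishing of the magnetization has not been proved for any random anisotropy model in $d=3$ or $4$.

Here we prove it, at all positive temperatures and for all strengths of the disorder, under either of two non-degeneracy conditions. In the first the exchange is the one in \eqref{hpz} and the anisotropy has a random component of each even rank. In this case {\em every} local order parameter for the rotation symmetry vanishes. In the second the anisotropy is arbitrary, for instance the one in \eqref{hpz}, and the exchange has a random tail, as small and as rapidly decaying as one wishes. The method also shows that in $d\le2$ a generic single site disorder rounds first order transitions in observables which are not conjugate to it. For the Hamiltonian \eqref{hpz} itself, with no perturbation, our result is partial: it can be magnetized only if several Gibbs states share the same magnetization vector. We do not treat zero temperature.

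The proof has two parts. The first follows \cite{AW} and \cite{AGL}. We select a magnetized phase by a vanishing external field and consider its free energy as a function of the disorder in a box, averaged over the disorder outside. Rotating the disorder in the box changes this {\em generating function} by at most $CL^{d-2}$. In $d\le4$ this is compatible with the fluctuations of the disorder only if the generating function is exactly rotation invariant.

The second part, which is the new one, passes from the generating function to the state. The difficulty is that the boundary weight $\psi$ produced by the exterior of the box may remain random even when all the disorder is given. Thus we do not know the partition function $Z(V,\psi)$, which is linear in $\psi$, but only an average of $\log Z(V,\psi)$. Under the first condition we show that this average nevertheless determines all even correlations. We discretize the spins in general position, and prove that the law of one single spin then encodes the law of the whole boundary configuration, up to a global sign. Under the second condition we continue analytically in the exchange couplings until one spin is tied to the magnetization of a large box. The anisotropy energy of this spin reveals the direction of the magnetization, in contradiction with rotation invariance.

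\section{Notations and Results}

\subsection{The model}
We fix $N\ge2$ and $\beta\in(0,\infty)$. Let $\Sp$ be the unit sphere of $\R^N$, with uniform probability measure $ds$. Let $\G$ be one of the groups $\{I\}$, $\{\pm I\}$ or, when $N=2$, any finite group of rotations. In each case $\G$ commutes with $SO(N)$. We denote by $X$ the space of continuous $\G$-invariant functions on $\Sp$, with the supremum norm. Random anisotropy corresponds to $\G=\{\pm I\}$, and random $k$-fold anisotropy of planar spins to the rotation group of order $k$.

We write $z>0$ if $z\in\Z^d$ is positive in the lexicographic order. The disorder consists of independent random variables $V_x\in X$ and $J_{x,z}\in\R$, $x\in\Z^d$, $z>0$, whose laws do not depend on $x$. We assume throughout that, for some deterministic $\bar J$,
\begin{equation}\label{ass}
\E\|V_0\|<\infty,\qquad |J_{x,z}|\le\bar J(z),\qquad\sum_{z>0}|z|^2\bar J(z)<\infty .
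\end{equation}
The exchange is called {\em nearest neighbour} if $J_{x,z}=1$ for $|z|=1$ and $J_{x,z}=0$ otherwise. We regard $\om_x=(V_x,(J_{x,z})_{z>0})$ as an element of the separable Banach space $Y=X\times\ell^1$, with norm $\|v\|+\|j\|_1$. The support of its law is denoted by $\Sigma$. By \eqref{ass} it is the product of the supports of the coordinates. The $\si$-algebra generated by $\om_\La=(\om_x)_{x\in\La}$ is $\BB_\La$. For $R\in SO(N)$ we put $(v,j)\circ R=(v\circ R,j)$, and we let $R$ act site by site on disorder and spin configurations.

For finite $\La\subset\Z^d$ and $\si\in\Sp^\La$ set
\begin{equation}\label{ham}
H_\La(\si,\om)=-\sum_{z>0}\ \sum_{x:\ x,x+z\in\La}J_{x,z}\,\si_x\cdot\si_{x+z}-\sum_{x\in\La}V_x(\si_x).
\end{equation}
Let $\mu_\La$ be the probability measure proportional to $e^{-\beta H_\La}d\si$. The measure $\mu_\La^\tau$ is defined in the same way, after adding to $H_\La$ the exchange energy between $\si$ and a configuration $\tau$ outside $\La$. A {\em Gibbs state} for $\om$ is a probability measure on $\Sp^{\Z^d}$ whose conditional laws are the $\mu^\tau_\La$. We write $\La_L=\{-L,\dots,L\}^d$, $L\ge1$. Constants $C$ do not depend on the volume or on $\om$.

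\smallskip\noindent
{\bf Assumption (H1)} (Isotropy.) $V_0\circ R$ has the law of $V_0$ for every $R\in SO(N)$.

\smallskip\noindent
{\bf Assumption (H2)} (All ranks are present.) The exchange is nearest neighbour. The support of the law of $V_0$ contains a convex set $\mathcal C$ such that $\mathcal C-\mathcal C$ and the constants span a dense subspace of $X$.

\smallskip\noindent
{\bf Assumption (H3)} (Random exchange tail.) With positive probability $V_0$ is not a constant function. For all but finitely many $z$ the law of $J_{0,z}$ has infinite support.

\begin{rem}
Let $\G=\{\pm I\}$. Let $W_k$, $k\ge1$, be independent of each other and of $\xi_0$, and uniformly distributed in the unit ball of the space of spherical harmonics of degree $2k$. Then
$$V_0(s)=D(\xi_0\cdot s)^2+\sum_{k\ge1}a_kW_k(s)$$
satisfies (H1) and (H2) for every summable sequence $a_k>0$. So does every continuous, centered, isotropic and even Gaussian field whose components of degree $2k$, $k\ge1$, all have positive variance. Assumptions (H1) and (H3) hold for \eqref{hpz} if independent variables, uniform in $[0,a_z]$, are added to the couplings, where $a_z>0$ and $\sum|z|^2a_z<\infty$.
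\end{rem}

\subsection{Order parameters}
An {\em observable} is a continuous map $\Psi:\Sp^{\Z^d}\to\R^q$ which depends only on the spins in a finite set $B\ni0$. With $(T_x\si)_y=\si_{x+y}$, its spatial average is
$$M_\La(\si)=\frac1{|\La|}\sum_{x:\ x+B\subset\La}\Psi(T_x\si).$$

\begin{defin}
An observable is an order parameter if $\Psi(R\si)=\pi(R)\Psi(\si)$ for all $R\in\G\cdot SO(N)$, where $\pi$ is a continuous orthogonal representation of this group in which $SO(N)$ fixes no nonzero vector.
\end{defin}

The main example is $\Psi=\si_0$, for which $M_\La$ is the magnetization. For any observable and $h\in\R^q$ define
\begin{equation}\label{press}
F_\La(h,\om)=\frac1\beta\log\int e^{-\beta H_\La+\beta|\La|\,h\cdot M_\La}d\si,\qquad
p(h)=\lim_{L\to\infty}\frac{F_{\La_L}(h,\om)}{|\La_L|}.
\end{equation}
The limit exists $\Pr$-a.s.\ and in $L^1$, and it is deterministic and convex, see Section \ref{fin}. We set
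$$m(u)=\lim_{t\downarrow0}\frac{p(tu)-p(0)}t,\qquad m=\max_{|u|=1}m(u).$$
Since $m(u)+m(-u)\ge0$, we have $m\ge0$. For $\Psi=\si_0$ the number $m$ is the {\em spontaneous magnetization}. We can now state the main theorem.

\begin{thm}\label{main}
Let $d\le4$ and assume {\rm(H1)}. Suppose that either
\begin{itemize}
\item[(a)] {\rm(H2)} holds and $\Psi$ is any order parameter, or
\item[(b)] {\rm(H3)} holds and $\Psi=\si_0$.
\end{itemize}
Then $m=0$, that is, $p$ is differentiable at $0$ with zero gradient. Moreover, $\Pr$-a.s., for every $\delta>0$
\begin{equation}\label{ld}
\limsup_{L\to\infty}\frac1{|\La_L|}\log\sup_\tau\mu^\tau_{\La_L}\big(|M_{\La_L}|>\delta\big)<0 .
\end{equation}
In particular $M_{\La_L}\to0$ almost surely in every Gibbs state.
\end{thm}

\begin{rem}
The theorem leaves room for spin glass order and for the quasi-long-range order predicted in \cite{Fe}.
\end{rem}

In low dimension isotropy is not needed.

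\begin{thm}\label{two}
Let $d\le2$ and assume {\rm(H2)}. Let $\Psi$ be a real observable with $\Psi(\gamma\si)=\Psi(\si)$ for $\gamma\in\G$, for instance the exchange energy of a bond. Then $p$ is differentiable at $0$, and \eqref{ld} holds with $M_{\La_L}-p'(0)$ in place of $M_{\La_L}$.
\end{thm}

The model \eqref{hpz} satisfies neither (H2) nor (H3). For it we have the following conditional statement. A measure is said to have magnetization $b\in\R^N$ if, almost surely with respect to it, $|\La_L|^{-1}\sum_{x\in\La_L}\si_x\to b$.

\begin{thm}\label{uni}
Let $d\le4$ and let $m$ be the spontaneous magnetization of the model \eqref{hpz}. Suppose that, for some unit vector $u$ and almost every $\om$, at most one Gibbs state has magnetization $mu$. Then $m=0$.
\end{thm}

\section{Finite volume states}\label{fin}

In this section $d$ and the observable $\Psi$ are arbitrary. For each $z$ there are at most $C|z|L^{d-1}$ sites $x$ such that exactly one of $x$, $x+z$ lies in $\La_L$. By \eqref{ass} the exchange energy between $\La_L$ and its complement is then at most $CL^{d-1}$, so that
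\begin{equation}\label{bc}
\mu^\tau_{\La_L}\le e^{CL^{d-1}}\mu_{\La_L}\qquad\text{for all }\tau .
\end{equation}
For the same reason, cutting a large cube into cubes of side $\ell$ changes $F_\La$ by at most $C/\ell$ per site. The law of large numbers, followed by $\ell\to\infty$, gives the limit in \eqref{press}.

\begin{lem}\label{dev}
For every $u\in\R^q$ and $\delta>0$, $\Pr$-a.s., the probabilities
$$\mu_{\La_L}\big(u\cdot M_{\La_L}>m(u)+\delta\big),\qquad\mu_{\La_L}\big(|M_{\La_L}|>m+\delta\big)$$
decay exponentially in $|\La_L|$.
\end{lem}

\begin{proof}
Choose $t>0$ with $p(tu)-p(0)<t(m(u)+\delta)$. The first probability is at most
$$\exp\beta\big[F_{\La_L}(tu,\om)-F_{\La_L}(0,\om)-t(m(u)+\delta)|\La_L|\big],$$
which decays exponentially by \eqref{press}. For the second, cover the compact set $\{y:m+\delta\le|y|\le\sup|\Psi|\}$ by finitely many half spaces $\{u\cdot y>m+\delta/2\}$ with $|u|=1$.
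\end{proof}

By Lemma \ref{dev} and \eqref{bc}, to prove Theorem \ref{main} it is enough to show that $m=0$, and to prove Theorem \ref{two} that $m(1)=-m(-1)$.

We select a phase by means of periodic boundary conditions and a small field. Extend $\si\in\Sp^{\La_n}$ periodically to $\Z^d$. For any $\om\in Y^{\La_n}$ put
$$F_n^{\rm per}(h,\om)=\frac1\beta\log\int\exp\Big(\beta\sum_{x\in\La_n}\Big[\sum_{z>0}J_{x,z}\,\si_x\cdot\si_{x+z}+V_x(\si_x)+h\cdot\Psi(T_x\si)\Big]\Big)d\si .$$
The corresponding probability measure is translation invariant after averaging over the disorder.

\begin{lem}\label{sel}
Let $|u|=1$. There are $t_n\in(0,1]$, $t_n\to0$, such that the expectation $\langle\cdot\rangle_n$ associated with $F_n^{\rm per}(t_nu,\om)$ satisfies
\begin{equation}\label{mean}
\lim_{n\to\infty}\E\langle u\cdot\Psi\rangle_n=m(u).
\end{equation}
If moreover $m(u)=m$, then
\begin{equation}\label{conc}
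\epsilon_L:=\limsup_{n\to\infty}\E\big\langle|M_{\La_L}-mu|\big\rangle_n\longrightarrow0\qquad\text{as }L\to\infty .
\end{equation}
\end{lem}

\begin{proof}
The convex functions $t\mapsto|\La_n|^{-1}\E F^{\rm per}_n(tu,\cdot)$ converge to $p(tu)$. Their derivatives, which are the averaged expectations of $u\cdot\Psi$, converge at every $t$ where the limit is differentiable. Along such $t\downarrow0$ the derivative of $p(tu)$ tends to $m(u)$. A diagonal choice gives \eqref{mean}.

Fix $L$ and let $n\ge L$ be so large that $t_nL^d\le1$. The terms of the periodic energy which involve spins of $\La_L$ and do not belong to $H_{\La_L}$ add up to at most $CL^{d-1}$. So the marginal of $\langle\cdot\rangle_n$ on $\La_L$ is bounded by $e^{CL^{d-1}}\mu_{\La_L}$. Lemma \ref{dev} and bounded convergence give
$$\limsup_{L\to\infty}\limsup_{n\to\infty}\E\big\langle|M_{\La_L}|^2\big\rangle_n\le m^2 .$$
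By translation invariance and \eqref{mean}, $\lim_L\lim_n\E\langle u\cdot M_{\La_L}\rangle_n=m$. Expanding $|M_{\La_L}-mu|^2$ we obtain \eqref{conc}.
\end{proof}

\section{Infinite volume generating functions}\label{gen}

\begin{defin}\label{cov}
A family of functions $f_\La:Y^\La\to\R$, indexed by the finite subsets of $\Z^d$, with $f_\emptyset=0$, is called covariant if
\begin{itemize}
\item $|f_\La(w)-f_\La(w')|\le C\sum_{x\in\La}\|w_x-w'_x\|$;
\item $\E f_{\La'}(w,\om_{\La'\setminus\La})=f_\La(w)$ for $\La\subset\La'$ and $w\in Y^\La$;
\item $f_{\La+x}(w)=f_\La(T_xw)$ for $x\in\Z^d$ and $w\in Y^{\La+x}$.
\end{itemize}
\end{defin}

Fix $u$ and $t_n$ as in Lemma \ref{sel} and write $F_n(\om)=F_n^{\rm per}(t_nu,\om)$. For $\La\subset\La_n$ define
$$g_{n,\La}(w)=\E F_n(w,\om_{\La_n\setminus\La})-\E F_n(\om),\qquad w\in Y^\La .$$
These functions satisfy the first condition of Definition \ref{cov} with $C=1$, and $|g_{n,\La}(w)|\le\sum_{x\in\La}\E\|w_x-\om_x\|$. Since $Y$ is separable, there is a subsequence along which
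$$g_\La(w)=\lim_ng_{n,\La}(w)$$
exists for all $\La$ and $w$. From now on $n$ runs through this subsequence. By dominated convergence and the translation invariance of the torus, $(g_\La)$ is covariant. We call it the {\em generating function}. Note that it is defined also outside the support of the disorder.

\begin{lem}\label{ana}
For $w,y\in Y^\La$ the function $t\mapsto g_\La(w+ty)$ is real analytic on $\R$.
\end{lem}

\begin{proof}
As $w$ is arbitrary, it suffices to consider $t$ near $0$. The difference $g_{n,\La}(w+ty)-g_{n,\La}(w)$ has the form $\beta^{-1}\E\log\langle e^{\beta tA}\rangle$, where $\langle\cdot\rangle$ is a random probability measure and $|A|\le\sum_x\|y_x\|$. For complex $t$ with $\beta|t|\sum_x\|y_x\|<\log\frac32$ we have $|\langle e^{\beta tA}\rangle-1|\le\frac12$. On this disc the functions are therefore holomorphic and bounded uniformly in $n$, and Vitali's theorem applies.
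\end{proof}

The next estimate is the spin wave bound of \cite{AW}. The use of two opposite rotations goes back to \cite{Pf}.

\begin{lem}\label{sw}
Assume {\rm(H1)}. Let $R_\theta$ be the rotation by the angle $\theta$ in a fixed plane of $\R^N$. Then
$$|g_{\La_L}(w\circ R_\theta)-g_{\La_L}(w)|\le CL^{d-2}\qquad\text{for all }\theta\in\R,\ w\in\Sigma^{\La_L}.$$
\end{lem}

\begin{proof}
Let $n\ge2L$ and $|\theta|\le\pi$. Put $\chi(x)=\min\{1,(2-|x|_\infty/L)^+\}$ on $\La_n$ and extend it periodically. Then
\begin{equation}\label{chi}
\sum_{x\in\La_n}\big(\chi(x)-\chi(x+z)\big)^2\le2|\La_{2L}|\,\frac{|z|^2}{L^2}.
\end{equation}
For $\om\in\Sigma^{\La_n}$ let $\om^\pm_x=\om_x\circ R_{\pm\theta\chi(x)}$. In the integral defining $F_n(\om^\pm)$ substitute $R_{\mp\theta\chi(x)}\si_x$ for $\si_x$. This restores the potentials $V_x$, turns $\si_x\cdot\si_y$ into $\si_x\cdot R_{\pm\theta(\chi(x)-\chi(y))}\si_y$, and changes the field term by at most $Ct_nL^d$. Hence, by Jensen's inequality,
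$$F_n(\om^\pm)-F_n(\om)\ge\sum_{x\in\La_n}\sum_{z>0}J_{x,z}\big\langle\si_x\cdot(R_{\pm\theta(\chi(x)-\chi(x+z))}-I)\si_{x+z}\big\rangle_n-Ct_nL^d .$$
We add the two inequalities and use $\|R_a+R_{-a}-2I\|\le a^2$, \eqref{chi} and \eqref{ass}. This gives
$$F_n(\om^+)+F_n(\om^-)-2F_n(\om)\ge-CL^{d-2}-Ct_nL^d .$$
Now fix $\om_{\La_L}=w$ and integrate over the other sites. By (H1), outside $\La_L$ the configurations $\om^\pm$ have the law of $\om$. Letting $n\to\infty$ we get
\begin{equation}\label{semi}
g_{\La_L}(w\circ R_\theta)+g_{\La_L}(w\circ R_{-\theta})-2g_{\La_L}(w)\ge-CL^{d-2}.
\end{equation}
Let $\theta_0$ maximize the continuous periodic function $\phi(\theta)=g_{\La_L}(w\circ R_\theta)$. Since $\Sigma$ is rotation invariant, \eqref{semi} applies to $w\circ R_{\theta_0}$. It yields $\phi(\theta_0)\ge\phi(\theta_0+\theta)\ge\phi(\theta_0)-CL^{d-2}$ for $|\theta|\le\pi$, which is the claim.
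\end{proof}

\begin{prop}\label{inv}
Let $d\le4$, assume {\rm(H1)} and let $R\in SO(N)$. Then
\begin{equation}\label{ginv}
g_\La(w\circ R)=g_\La(w)
\end{equation}
for every finite $\La$ and every $w\in\Sigma^\La$. Further:
\begin{itemize}
\item[(a)] under {\rm(H2)}, \eqref{ginv} holds for nearest neighbour exchange and all potentials $v\in X^\La$;
\item[(b)] under {\rm(H3)}, \eqref{ginv} holds for $\La=\{0\}$ and $w=(v,j+y)$, where $(v,j)\in\Sigma$ and $y$ is any sequence supported on finitely many of those $z$ for which the law of $J_{0,z}$ has infinite support.
\end{itemize}
\end{prop}

\begin{proof}
By (H1) the family $f_\La(w)=g_\La(w\circ R)-g_\La(w)$ is covariant. If $R$ is a plane rotation, then $|f_{\La_L}|\le CL^{d-2}\le CL^{d/2}$ on $\Sigma^{\La_L}$, and Theorem \ref{aw} in the Appendix shows that $f_\La=0$ on $\Sigma^\La$. Plane rotations generate $SO(N)$ and preserve $\Sigma$, so \eqref{ginv} follows for every $R$.

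By Lemma \ref{ana}, $f_\La$ is analytic on every line. In case (a) it vanishes on the convex set $\mathcal C^\La$. Every point of the affine hull of this set lies on a line through two of its points, so $f_\La$ vanishes on the affine hull. Moreover $f_\La$ does not change when constants are added to the potentials. We conclude by density and continuity.

In case (b) we use that a real analytic function on $\R$ which vanishes on a bounded infinite set is zero. As $\Sigma$ is a product set, we can apply this successively to each coordinate in the support of $y$.
\end{proof}

\section{The generating function determines the state}\label{det}

The first part of this section is deterministic. Let $\La=\La_L$, let $\partial\La$ be the set of sites outside $\La$ with a neighbour in $\La$, and let $\bar\La=\La\cup\partial\La$. For $\si\in\Sp^{\bar\La}$ put $U(\si)=\beta\sum\si_x\cdot\si_y$, where the sum is over the nearest neighbour bonds with at least one endpoint in $\La$.

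Let $\MM$ be the set of nonzero, finite, positive, $\G$-invariant measures on $\Sp$, with the weak topology. For $\la\in\MM^{\bar\La}$ and a strictly positive $\psi\in C(\Sp^{\partial\La})$ define
$$Z(\la,\psi)=\int e^{U(\si)}\psi(\si_{\partial\La})\prod_{x\in\bar\La}\la_x(d\si_x),$$
and let $\langle\cdot\rangle_{\la,\psi}$ be the associated expectation. For $v\in X^{\bar\La}$ we write $\la^v_x=e^{\beta v_x}ds$. A function $\Phi$ of several spins is called $\G$-invariant if it does not change when the {\em same} $\gamma\in\G$ is applied to all the spins.

\begin{thm}\label{ident}
Let $\KK\subset C(\Sp^{\partial\La})$ be a compact set of strictly positive functions and $\kappa$ a finite signed measure on $\KK$. Suppose that $\int\log Z(\la^v,\psi)\,\kappa(d\psi)$ does not depend on $v\in X^{\bar\La}$. Then
\begin{equation}\label{zero}
\int\langle\Phi\rangle_{\la,\psi}\,\kappa(d\psi)=0
\end{equation}
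for every $\la\in\MM^{\bar\La}$ and every $\G$-invariant $\Phi\in C(\Sp^{\bar\La})$.
\end{thm}

The proof requires two lemmas on linear independence.

\begin{lem}\label{expo}
If $b_1,\dots,b_k\in\R^N$ are distinct, the functions $s\mapsto e^{\beta b_j\cdot s}$ are linearly independent on $\Sp$.
\end{lem}

\begin{proof}
Choose a plane through the origin on which the projections $w_j$ of the vectors $\beta b_j$ are distinct, and identify it with $\mathbb C$. A linear relation gives
$$\sum_jc_j\exp\big(\tfrac12(\bar w_j\zeta+w_j/\zeta)\big)=0$$
for $|\zeta|=1$, hence for all $\zeta\ne0$. Let $\zeta\to\infty$ along a ray on which the numbers ${\rm Re}\,(\bar w_j\zeta)$ are distinct. The terms then have different exponential growth rates, so all $c_j$ vanish.
\end{proof}

We use the following way of choosing discrete measures {\em in general position}. Let $\UU\subset\MM$ be open and nonempty and let $b_1,\dots,b_k$ be distinct. The set $\UU$ contains a measure $\la^0$ with finite support. By Lemma \ref{expo} there are points $s_1,\dots,s_k$ with $\det(e^{\beta b_j\cdot s_i})\ne0$. Adding small masses on their $\G$-orbits, we may assume that they belong to the support. For $R\in SO(N)$ the rotated measure $R\la^0$ is again $\G$-invariant, because $R$ commutes with $\G$. If $R$ is close to the identity, then $R\la^0\in\UU$ and the functions $e^{\beta b_j\cdot s}$ are still linearly independent on its support. Finally, since $N\ge2$,
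\begin{equation}\label{haar}
\{R\in SO(N):Ra=b\}\ \text{has Haar measure zero whenever }a\ne0 .
\end{equation}

The next lemma says that for suitable single spin measures one spin distinguishes, linearly, any finite collection of external fields.

\begin{lem}\label{indep}
Let $A\subset\Z^d$ be finite and connected, let $o\in A$, and let $b^1,\dots,b^k\in(\R^N)^A$ be distinct. Given nonempty open sets $\UU_x\subset\MM$, $x\in A\setminus\{o\}$, there are $\la_x\in\UU_x$ such that the functions
$$K^A_{b^j}(\si_o)=\int\exp\Big(\beta\sum_{\{x,y\}\subset A,\ x\sim y}\si_x\cdot\si_y+\beta\sum_{x\in A}b^j_x\cdot\si_x\Big)\prod_{x\in A\setminus\{o\}}\la_x(d\si_x),$$
$j=1,\dots,k$, are linearly independent on $\Sp$.
\end{lem}

\begin{proof}
We argue by induction on $|A|$, for all $k$ simultaneously. For $A=\{o\}$ this is Lemma \ref{expo}. Otherwise let $x\ne o$ be a leaf of a spanning tree of $A$. Then $A'=A\setminus\{x\}$ is connected and contains a neighbour $y$ of $x$. By the construction above and \eqref{haar}, there is $\la_x\in\UU_x$ with finite support $S$ such that
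\begin{itemize}
\item[(i)] the functions $s\mapsto e^{\beta b\cdot s}$, where $b$ ranges over the set $\{b^1_x,\dots,b^k_x\}$, are linearly independent on $S$;
\item[(ii)] $s-s'\ne b^i_y-b^j_y$ for all $i,j$ and all distinct $s,s'\in S$.
\end{itemize}
For $s\in S$ define a field on $A'$ by $b^{j,s}_z=b^j_z+s\,{\bf 1}_{\{z\sim x\}}$. Summing over the spin at $x$ we get
$$K^A_{b^j}=\sum_{s\in S}\la_x(\{s\})\,e^{\beta b^j_x\cdot s}\,K^{A'}_{b^{j,s}} .$$
By (ii), $b^{j,s}=b^{i,s'}$ holds if and only if $s=s'$ and $b^i$, $b^j$ agree on $A'$. We choose the remaining measures by the induction hypothesis, applied to the distinct fields among the $b^{j,s}$.

Suppose now that $\sum_jc_jK^A_{b^j}=0$. Partition the indices into classes according to the restriction of $b^j$ to $A'$. For every class $\mathcal I$ and every $s\in S$ we obtain $\sum_{j\in\mathcal I}c_je^{\beta b^j_x\cdot s}=0$. Within a class the vectors $b^j_x$ are distinct, so (i) gives $c_j=0$.
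\end{proof}

\begin{proof}[Proof of Theorem \ref{ident}]
The functions in $\KK$ are uniformly bounded above and away from zero. By dominated convergence, both $\int\log Z(\la,\psi)\,\kappa(d\psi)$ and the left side of \eqref{zero} are continuous in $\la$. The measures $e^{\beta v}ds$, $v\in X$, are dense in $\MM$, as one sees by smoothing with a strictly positive $O(N)$-invariant kernel. Therefore
\begin{equation}\label{const}
\int\log Z(\la,\psi)\,\kappa(d\psi)\quad\text{does not depend on }\la\in\MM^{\bar\La},
\end{equation}
and it suffices to prove \eqref{zero} for a dense set of $\la$.

Let nonempty open sets $\UU_x\subset\MM$, $x\in\bar\La$, be given. For $y\in\partial\La$ choose $\la_y\in\UU_y$ with finite support $S_y$, and put $\mathcal T=\prod_yS_y$. Each $\tau\in\mathcal T$ induces on $\La$ the field
$$b^\tau_x=\sum_{y\in\partial\La,\ y\sim x}\tau_y .$$
We can arrange that these fields are distinct, by applying a small rotation $R_y$ to each $\la_y$. Indeed, if $\tau_{y_0}\ne\tau'_{y_0}$ and $x\in\La$ is the neighbour of $y_0$, then by \eqref{haar} and Fubini's theorem $\sum_{y\in\partial\La,\,y\sim x}R_y(\tau_y-\tau'_y)\ne0$ for almost every choice of the rotations.

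Fix $o\in\La$ and any $\la_o\in\UU_o$. By Lemma \ref{indep} we can choose $\la_x\in\UU_x$, $x\in\La\setminus\{o\}$, so that the functions $K_\tau:=K^\La_{b^\tau}$, $\tau\in\mathcal T$, are linearly independent. We prove \eqref{zero} for this $\la$. Since all the measures are $\G$-invariant, $\G$ acts on $\mathcal T$ and
\begin{equation}\label{equi}
K_\tau(\gamma s)=K_{\gamma^{-1}\tau}(s),\qquad\gamma\in\G .
\end{equation}
Define
$$c(\tau)=\prod_{y\in\partial\La}\la_y(\{\tau_y\})\int\frac{\psi(\tau)}{Z(\la,\psi)}\,\kappa(d\psi).$$
Given $s\in\Sp$, replace $\la_o$ in \eqref{const} by $\la_o+t\sum_{\gamma}\delta_{\gamma s}$ and take the right derivative at $t=0$. Using \eqref{equi} we find
$$0=\sum_{\tau\in\mathcal T}c(\tau)\sum_{\gamma\in\G}K_\tau(\gamma s)=\sum_{\tau\in\mathcal T}\Big(\sum_{\gamma\in\G}c(\gamma\tau)\Big)K_\tau(s).$$
This holds for all $s$, so $\sum_\gamma c(\gamma\tau)=0$ for every $\tau$. The left side of \eqref{zero} equals $\sum_\tau c(\tau)\tilde\Phi(\tau)$, where
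$$\tilde\Phi(\tau)=\int\Phi(\si_\La,\tau)\,e^{U(\si_\La,\tau)}\prod_{x\in\La}\la_x(d\si_x).$$
As $\tilde\Phi$ is constant on the orbits of $\G$, this sum is zero.
\end{proof}

We now connect Theorem \ref{ident} with the generating function.

\begin{lem}\label{repr}
Let the exchange be nearest neighbour. Along a further subsequence the following holds for every cube $\La=\La_L$. There are a rotation invariant compact set $\KK\subset C(\Sp^{\partial\La})$ of strictly positive functions, depending only on $d$, $N$, $\beta$ and $L$, and a probability measure $\kappa_L$ on $\KK$, such that
\begin{align}
g_{\bar\La}(v)&={\rm const}+\frac1\beta\int\log Z(\la^v,\psi)\,\kappa_L(d\psi),&&v\in X^{\bar\La},\label{r1}\\
\bar\mu(\Phi):=\lim_n\E\langle\Phi\rangle_n&=\E\int\langle\Phi\rangle_{\la^V,\psi}\,\kappa_L(d\psi),&&\Phi\in C(\Sp^{\bar\La}).\label{r2}
\end{align}
\end{lem}

\begin{proof}
Let $\KK$ be the set of positive functions with maximum $1$ whose logarithm is $2d\beta$-Lipschitz in each spin. It is compact by the Arzel\`a--Ascoli theorem. For large $n$, remove from the periodic energy the field terms which involve spins of $\bar\La$. This changes the energy by at most $Ct_nL^d$, and so does not affect the limits in question. Collect the bonds with no endpoint in $\La$, the potentials outside $\bar\La$ and the remaining field terms, and integrate their Boltzmann weight over the spins outside $\bar\La$. The result is $c_n\psi_n(\si_{\partial\La})$, where $c_n>0$ and $\psi_n\in\KK$ are independent of $V_{\bar\La}$. By a diagonal argument we may assume that for every $L$ the law of $\psi_n$ converges weakly to some $\kappa_L$. Both $\log Z(\la^v,\psi)$ and $\langle\Phi\rangle_{\la^v,\psi}$ are continuous on $\KK$, and the claims follow.
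\end{proof}

\section{Proof of the theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $m>0$. Choose a unit vector $u$ with $m(u)=m$ and let $g$ be the corresponding generating function.

\smallskip
{\em Case} (a). Fix $R\in SO(N)$ and $L$. A change of variables gives
$$Z(\la^{v\circ R},\psi)=Z(\la^v,\psi\circ R^{-1}),\qquad
\langle\Phi\circ R\rangle_{\la^{v\circ R},\psi}=\langle\Phi\rangle_{\la^v,\psi\circ R^{-1}} .$$
Let $\kappa'_L$ be the image of $\kappa_L$ under $\psi\mapsto\psi\circ R^{-1}$. By Proposition \ref{inv}(a) and \eqref{r1}, Theorem \ref{ident} applies to $\kappa_L-\kappa'_L$. Hence for every $\G$-invariant $\Phi$ and every $v$
$$\int\langle\Phi\rangle_{\la^v,\psi}\,\kappa_L(d\psi)=\int\langle\Phi\circ R\rangle_{\la^{v\circ R},\psi}\,\kappa_L(d\psi).$$
We put $v=V_{\bar\La}$ and take the expectation. By (H1) and \eqref{r2} we obtain $\bar\mu(\Phi)=\bar\mu(\Phi\circ R)$.

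Apply this to the $\G$-invariant function $\Phi=\dist(M_{\La_L},m\,\pi(\G)u)$. By \eqref{conc},
$$\bar\mu(\Phi)\le\epsilon_L,\qquad\bar\mu(\Phi\circ R)\ge m\,\dist\big(\pi(R)u,\pi(\G)u\big)-\epsilon_L .$$
Letting $L\to\infty$ we see that $\pi(R)u$ lies in the finite set $\pi(\G)u$ for every $R$. Since $SO(N)$ is connected, it fixes $u$. This contradicts the definition of an order parameter.

\smallskip
{\em Case} (b). Fix $(v,j)\in\Sigma$, $R\in SO(N)$ and $t>0$. Let $Q$ be a translate of $\La_L$ all of whose sites $z$ are positive and such that the law of $J_{0,z}$ has infinite support. Put $y=t|Q|^{-1}{\bf 1}_Q$. Adding $y$ to the couplings at the origin adds $-t\si_0\cdot M_Q$ to the energy. For $v'\in X$ and an $\R^N$-valued function $b$ of the spins set
$$I_n(v',b)=\frac1\beta\,\E\log\Big\langle\exp\beta\Big[(v'-V_0)(\si_0)+\sum_{z>0}(j_z-J_{0,z})\,\si_0\cdot\si_z+t\,\si_0\cdot b\Big]\Big\rangle_n .$$
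Then $g_{n,\{0\}}(v',j+y)=I_n(v',M_Q)$, and Proposition \ref{inv}(b) says that
\begin{equation}\label{b1}
\lim_n\big[I_n(v,M_Q)-I_n(v\circ R,M_Q)\big]=0 .
\end{equation}

Next we replace $M_Q$ by $mu$. Both have norm at most $1$. Interpolating linearly between them we find
$$|I_n(v',M_Q)-I_n(v',mu)|\le t\,\E\min\Big\{2,\ c\,e^{2\beta\|V_0\|}\big\langle|M_Q-mu|\big\rangle_n\Big\},$$
where $c$ depends on $t$ and $\|v'\|$, but not on $n$ or $L$. By translation invariance, for any $r>0$ the upper limit of the right side as $n\to\infty$ is at most $2t\,\Pr(\|V_0\|>r)+tc\,e^{2\beta r}\epsilon_L$. We let $L\to\infty$ and then $r\to\infty$. Since $I_n(v',mu)$ does not depend on $L$, \eqref{b1} gives
\begin{equation}\label{b2}
\lim_n\big[I_n(v,mu)-I_n(v\circ R,mu)\big]=0\qquad\text{for every }t>0 .
\end{equation}

The difference in \eqref{b2} equals $\beta^{-1}\E\log\langle e^{\beta(v-v\circ R)(\si_0)}\rangle'$. Here $\langle\cdot\rangle'$ is the periodic state with disorder $(v\circ R,j)$ at the origin and an additional field $tmu$ acting on $\si_0$. In this state the conditional density of $\si_0$, given the other spins, is proportional to $e^{\beta tm\,u\cdot s}$ times a factor which is bounded above and away from zero uniformly in $t$, $n$, $\om$ and the other spins. As $m>0$, it concentrates at $u$ when $t\to\infty$. So the difference tends to $v(u)-v(Ru)$ as $t\to\infty$, uniformly in $n$, and \eqref{b2} implies $v(Ru)=v(u)$. Since $SO(N)$ is transitive on $\Sp$, every $v$ in the support of the law of $V_0$ is constant. This contradicts (H3).
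\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Construct $g^\pm$, $\kappa^\pm_L$ and $\bar\mu^\pm$ from $u=\pm1$. Removing the bonds between $\La_L$ and its complement, and the field terms which involve $\La_L$, we see that
$$\big|g^\pm_{\La_L}(v)-F_{\La_L}(0,v)+\E F_{\La_L}(0,\cdot)\big|\le CL^{d-1}.$$
The covariant family $g^+-g^-$ is thus bounded on $\Sigma^{\La_L}$ by $CL^{d-1}\le CL^{d/2}$. By Theorem \ref{aw} it vanishes on the support of the disorder. As in the proof of Proposition \ref{inv}(a), it then vanishes for all potentials. By \eqref{r1}, Theorem \ref{ident} applies to $\kappa^+_L-\kappa^-_L$. Taking $L$ with $B\subset\La_L$, we get $\bar\mu^+(\Psi)=\bar\mu^-(\Psi)$ from \eqref{r2}. By \eqref{mean} this means $m(1)=-m(-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uni}]
Suppose that $m>0$. The pressure is rotation invariant, so $m(u)=m$. Regard $\langle\cdot\rangle_n$ as a random measure $\mu_n$ on $\Sp^{\Z^d}$. Since $\Sigma$ is compact, along a subsequence $(\om,\mu_n)$ converges in law to a pair $(\om,\mu)$. The equations defining a Gibbs state, tested on local continuous functions, are continuous in $(\om,\mu)$ and hold for $\mu_n$ up to $O(t_n)$. So $\mu$ is a Gibbs state for $\om$. Its average is translation invariant, and by the ergodic theorem and \eqref{conc} it has magnetization $mu$. The same is then true of $\mu$, almost surely. By hypothesis $\mu=\mu^\om$ is a measurable function of $\om$. Approximating this function in probability by continuous ones, we see that $\mu_n\to\mu^\om$ in probability.

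For finite $Q$ and $v\in\Sigma^Q$ put
$$\Delta(v,\om)=\frac1\beta\log\mu^\om\Big(\prod_{x\in Q}e^{\beta(v_x-V_x)(\si_x)}\Big).$$
For $\La\supset Q$, bounded convergence gives $g_\La(v,V_{\La\setminus Q})-g_\La(V_\La)=\E[\Delta(v,\om)|\BB_\La]$. Fix $R\in SO(N)$ with $Ru\ne\pm u$. By \eqref{ginv} and (H1), $\Delta(v,\om)$ and $\Delta(v\circ R,\om\circ R)$ have the same conditional expectation given $\BB_\La$, for every $\La\supset Q$. So they coincide almost surely, and by continuity in $v$ they do so for all $Q$ and $v$ simultaneously. Let $\mu'$ be the image of $\mu^{\om\circ R}$ under $\si\mapsto R\si$. It is a Gibbs state for $\om$ with magnetization $mRu$, and we have shown that $\mu^\om$ and $\mu'$ agree on all the products $\prod_{x\in Q}e^{\beta(v_x-V_x)(\si_x)}$.

The functions $s\mapsto e^{\beta D(\xi\cdot s)^2}$, $\xi\in\Sp$, span a dense subspace of the even continuous functions. Indeed, by the formulas of Funk--Hecke and Rodrigues, see \cite{Mu}, the integral operator with this kernel multiplies the spherical harmonics of degree $2k$ by a positive multiple of
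$$\int_{-1}^1(1-r^2)^{2k+(N-3)/2}\,\frac{d^{2k}}{dr^{2k}}e^{\beta Dr^2}\,dr>0 .$$
Hence $\mu^\om$ and $\mu'$ agree on the local continuous functions which are even in each spin separately. Let $\nu$ be the symmetrization of $\mu^\om-\mu'$ under $\si\mapsto-\si$. We claim that $\nu=0$. Since $mRu\ne\pm mu$, this is the desired contradiction.

Take $\La=\La_L$ and the notation of Section \ref{det}. By the Gibbs property the marginal of $\nu$ on $\Sp^{\bar\La}$ has a density
$$\rho(\si)=e^{U(\si)+\beta\sum_{x\in\bar\La}V_x(\si_x)}\,\psi(\si_{\partial\La}),$$
with $\psi$ continuous and real valued. By what we have just proved,
\begin{equation}\label{signs}
\sum_{\varepsilon\in\{\pm1\}^{\bar\La}}e^{U(\varepsilon\si)}\,\psi\big((\varepsilon\si)_{\partial\La}\big)=0\qquad\text{for all }\si .
\end{equation}
Let $A$ be the set of sites of $\La$ with even coordinate sum. Fix the spins outside $A$ so that for each $x\in A$ the $2^{2d}$ sums $\sum_{y\sim x}\pm\si_y$ are distinct; this excludes only a null set. As a function of $\si_A$, the term of \eqref{signs} with index $\varepsilon$ is a multiple of
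$$\prod_{x\in A}\exp\Big(\beta\,\si_x\cdot\sum_{y\sim x}\varepsilon_x\varepsilon_y\si_y\Big).$$
By Lemma \ref{expo}, the products which correspond to different patterns $(\varepsilon_x\varepsilon_y)_{x\in A,\,y\sim x}$ are linearly independent. Let $\mathcal E$ be the set of those $\varepsilon$ whose pattern is identically $1$. It follows that $\sum_{\varepsilon\in\mathcal E}\rho(\varepsilon\si)=0$ for almost every $\si$. Every bond inside $\La$ has an endpoint in $A$, so each $\varepsilon\in\mathcal E$ is constant on $\La$. Now integrate over $\si_{\partial\La}$. Since $\nu$ is even, each term gives the density of the marginal of $\nu$ on $\Sp^\La$. This marginal therefore vanishes for every $L$, and $\nu=0$.
\end{proof}

\section{Appendix}

The following theorem is a form of the fluctuation argument of Aizenman and Wehr, \cite{AW}; see also \cite{AGL}. We include a proof, because the disorder takes values in a Banach space and has only a first moment. The martingale central limit theorem is replaced by a change of measure.

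\begin{thm}\label{aw}
Let $(f_\La)$ be a covariant family such that $|f_{\La_L}(\om_{\La_L})|\le CL^{d/2}$ almost surely, for all $L$. Then $f_\La=0$ on $\Sigma^\La$ for every finite $\La$.
\end{thm}

\begin{proof}
By Definition \ref{cov} it suffices to show that $f_Q=0$ almost surely for every cube $Q=\La_\ell$. Suppose that this fails, and put $\varphi=\frac12({\rm sgn}f_Q-\E\,{\rm sgn}f_Q)$. Then $|\varphi|\le1$, $\E\varphi=0$ and, since $\E f_Q=0$,
$$a:=\E[\varphi f_Q]=\tfrac12\E|f_Q|>0 .$$
For $\La\supset Q$ let $\eta_\La$ be the integral of $\varphi f_\La$ with respect to $\om_Q$ alone. It does not change if $f_\La(0,\om_{\La\setminus Q})$ is subtracted from $f_\La$, so $|\eta_\La|\le C|Q|\,\E\|\om_0\|$. By Definition \ref{cov} the $\eta_\La$ form a martingale. Hence $\eta_\La=\E[\eta|\BB_\La]$ for a bounded random variable $\eta$, which does not depend on $\om_Q$ and has mean $a$.

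Let $2L+1$ be a multiple of $2\ell+1$, and tile $\La_L$ by $K$ translates of $Q$. Denote by $\varphi_i$ and $\eta_i$ the corresponding translates of $\varphi$ and $\eta$. For $0\le t\le1$ define
$$\rho_t=\prod_{i=1}^K(1+t\varphi_i),\qquad\zeta(t)=\E[\rho_tf_{\La_L}].$$
Then $\rho_t$ is a probability density, $\E\rho_t^2\le e^{Kt^2}$ and $\zeta(0)=0$. Integrating first over the $i$-th cube we get
$$\zeta'(t)=\sum_i\E\Big[\varphi_if_{\La_L}\prod_{j\ne i}(1+t\varphi_j)\Big]=\sum_i\E\Big[\eta_i\prod_{j\ne i}(1+t\varphi_j)\Big]=\sum_i\E[\eta_i\rho_t].$$
The last equality holds because $\eta_i$ does not depend on the disorder in the $i$-th cube. By the $L^2$ ergodic theorem $\delta_K:=\|K^{-1}\sum_i\eta_i-a\|_2\to0$ as $L\to\infty$. Fix $r>0$. For $t\le r/\sqrt K$ the Cauchy--Schwarz inequality gives $|\zeta'(t)-Ka|\le K\delta_Ke^{r^2/2}$, and therefore
$$\lim_{L\to\infty}\frac{\zeta(r/\sqrt K)}{\sqrt K}=ar .$$
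On the other hand $|\zeta(t)|\le CL^{d/2}\le C|Q|^{1/2}\sqrt K$ for all $t\in[0,1]$. For large $r$ this is a contradiction.
\end{proof}

\end{document}
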